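\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\cardb}{\mathfrak{b}}
\newcommand{\cardc}{\mathfrak{c}}
\newcommand{\cardh}{\mathfrak{h}}
\newcommand{\cardp}{\mathfrak{p}}
\newcommand{\cards}{\mathfrak{s}}
\newcommand{\cardss}{\mathfrak{ss}}
\newcommand{\ow}[1]{Nt(#1)}
\newcommand{\opi}[1]{\pi Nt(#1)}
\newcommand{\ochar}[1]{\chi Nt(#1)}
\newcommand{\oplike}[1]{$#1^{\mathrm{op}}$-like}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\forces}{\Vdash}
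\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mbP}{\mathbb{P}}

\begin{document}

\title{Luzin sequences and the Noetherian type of $\beta\omega\setminus\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milovich's theorem that if
$\omega_1\leq\cf\kappa=\kappa\leq\lambda=\lambda^{<\kappa}$, then some
property (K) forcing makes $\cardc=\lambda$, adds a $P_\kappa$-point, and
gives the value $\kappa$ to $\cardp$, $\cardb$, the supersplitting number, and
the Noetherian type and $\pi$-type of $\beta\omega\setminus\omega$. The proof
rests on one density argument in an ordinary finite support iteration. It needs
neither iterations along posets nor preservation theorems. Changing the length
of the iteration yields his model of
$\cardb=\cards<\ow{\beta\omega\setminus\omega}<\cardc$, and also a model of
$\cf\cardc<\ow{\beta\omega\setminus\omega}<\cardc$.
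\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A family of nonempty sets is \emph{\oplike{\kappa}} if each member has fewer
than $\kappa$ supersets in the family. The \emph{Noetherian type} $\ow{X}$ of a
space $X$ is the first infinite $\kappa$ for which some base of $X$ is
\oplike{\kappa}. Using $\pi$-bases, or local bases at a point $q$, in place of
bases defines $\opi{X}$ and $\ochar{q,X}$. Set
$\ochar{X}=\sup_{q\in X}\ochar{q,X}$.
\end{definition}

A base is a $\pi$-base and includes a local base at each point, so $\opi{X}$
and $\ochar{X}$ are at most $\ow{X}$. The functions $Nt$ and $\pi Nt$ are due
to Peregudov~\cite{peregudov}. Our space is
$\omega^*=\beta\omega\setminus\omega$, whose clopen sets are the sets
$a^*=\{q\in\omega^*:a\in q\}$ for $a\subseteq\omega$. We have
$a^*\subseteq b^*$ exactly when $a\subseteq^*b$, that is, when $a\setminus b$
is finite.

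\begin{definition}
A family $A\subseteq\mcP(\omega)$ has the \emph{SFIP} if $\bigcap F$ is
infinite for all finite $F\subseteq A$, where $\bigcap\emptyset=\omega$. A
\emph{pseudointersection} of $A$ is an infinite $x\subseteq\omega$ with
$x\subseteq^*a$ for all $a\in A$. The cardinal $\cardp$ is the smallest size of
a family with the SFIP and without a pseudointersection. A point
$q\in\omega^*$ is a \emph{$P_\kappa$-point} if every $A\in[q]^{<\kappa}$ has a
pseudointersection in $q$.
\end{definition}

\begin{definition}
A set $x$ \emph{splits} $y$ if $y\cap x$ and $y\setminus x$ are infinite. The
\emph{supersplitting number} $\cardss_2$ is the first $\kappa$ admitting a
sequence $\la x_\alpha\ra_{\alpha<\cardc}$ of subsets of $\omega$ such that
each $y\in[\omega]^\omega$ is split by $x_\alpha$ for all but fewer than
$\kappa$ indices $\alpha$.
\end{definition}

As usual, $\cardb$ and $\cards$ are the unbounding and splitting numbers. Both
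are at least $\cardp$; see Blass~\cite{blass}. For the elements of forcing, see
Kunen~\cite{kunen}.

Milovich~\cite[Theorem 4.11]{milovich} proved that $\ow{\omega^*}$ can lie
strictly between $\omega_1$ and $\cardc$. More exactly, given an uncountable
regular $\kappa\leq\lambda=\lambda^{<\kappa}$, he produced a property (K)
extension with a $P_\kappa$-point in which $\cardc=\lambda$ and all of
$\cardp$, $\opi{\omega^*}$, $\ow{\omega^*}$, $\cardss_2$, and $\cardb$ equal
$\kappa$. His forcing is an iteration along a specially built $\kappa$-directed
well-founded poset. He proves factorization and chain condition lemmas for such
iterations, and he assembles the $P_\kappa$-point from ultrafilters in
intermediate models.

We know of no other published proof of this theorem. However, the bounds
$\cardss_2,\cardb\leq\kappa$ can be obtained for a linear iteration from the
preservation theory of Judah and Shelah~\cite{judahshelah} and
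Brendle~\cite{brendle}, surveyed in \cite[Section 2]{ffmm}. On that route, one
shows that Cohen reals form a strongly unbounded family, that ``good'' forcings
preserve such families, that posets of size less than $\kappa$ are good, and,
by induction on length, that goodness passes to finite support iterations. The
$P_\kappa$-point is then a further task. The Fr\'echet-linked posets of
Mej\'ia~\cite{mejia} and of Brendle, Cardona, and Mej\'ia~\cite{bcm} provide a
related preservation theory, based on $\Delta$-systems.

Thus we claim no novelty for the model, which is the familiar one for
$\cardp\geq\kappa$, in the manner of Martin and Solovay~\cite{martinsolovay}.
What we simplify is its analysis. We present the iteration so that a condition
can be restricted to an arbitrary set of coordinates. One density argument in
the final poset, Lemma~\ref{LEMdensity}, then shows that every set compatible
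with a small family is split by all but fewer than $\kappa$ of the generic
pseudointersections of that family. No induction on the length of the iteration
and no intermediate model is involved. The equalities and the $P_\kappa$-point
all follow from this statement in ZFC, as we show in Section~\ref{SECbasic}.
The full theorem is Theorem~\ref{THMmain}. Section~\ref{SEClength}, which is
not needed for it, applies the same lemma to reprove
\cite[Theorem 4.13]{milovich} and to answer
\cite[Questions 6 and 9]{milovich}.

\section{Basic results}\label{SECbasic}

The inequalities in our first lemma are known from \cite{milovich}, and the
base used for the upper bound is that of \cite[Lemma 2.6]{milovich}.

\begin{lemma}\label{LEMbounds}
We have $\cardp\leq\opi{\omega^*}\leq\ow{\omega^*}\leq\cardss_2$. If $q$ is a
$P_\kappa$-point, then $\ochar{q,\omega^*}\geq\kappa$.
\end{lemma}
\begin{proof}
Let $\mcB$ be a $\pi$-base and let $\omega\leq\mu<\cardp$. For $\xi\leq\mu$,
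recursively choose $U_\xi\in\mcB$ and $a_\xi\in[\omega]^\omega$ with
\begin{equation*}
a_\xi^*\subsetneq U_\xi\subseteq\bigcap_{\eta<\xi}a_\eta^*.
\end{equation*}
This is possible because the earlier $a_\eta$ have a pseudointersection and
$\omega^*$ has no isolated points. Then $U_\mu$ has at least $\mu$ supersets in
$\mcB$. Hence, $\cardp\leq\opi{\omega^*}$. If $\mcB$ is a local base at a
$P_\kappa$-point $q$, then the same recursion, with every $a_\xi\in q$, works
for all infinite $\mu<\kappa$.

Let $\la x_\alpha\ra_{\alpha<\cardc}$ witness the value of $\cardss_2$, which
is clearly infinite, and let $\mcP(\omega)=\{b_\alpha:\alpha<\cardc\}$. The
nonempty sets among the $(b_\alpha\cap x_\alpha)^*$ and
$(b_\alpha\setminus x_\alpha)^*$ form a base. If a member $y^*$ of this base
lies in one of the two sets with index $\alpha$, then $x_\alpha$ does not split
$y$. So $y^*$ has fewer than $\cardss_2$ supersets in the base.
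\end{proof}

\begin{definition}
Let $A\subseteq\mcP(\omega)$. Call $y\subseteq\omega$ \emph{$A$-positive} if
$A\cup\{y\}$ has the SFIP. A \emph{$\kappa$-Luzin sequence for $A$} is a
sequence $\la x_\alpha\ra_{\alpha<\cardc}$ of subsets of $\omega$ such that
\begin{enumerate}
\item $x_\alpha\subseteq^*a$ for all $\alpha<\cardc$ and $a\in A$;
\item each $A$-positive set is split by $x_\alpha$ for all but fewer than
$\kappa$ indices $\alpha$.
\end{enumerate}
\end{definition}

This notion is a variant of the Luzin sequences of filters studied in
connection with forcing axioms; see Ros\l anowski and
Shelah~\cite{roslanowski} and their references. The next proof follows the
classical recursive construction of $P$-points, as in Ketonen~\cite{ketonen}.

\begin{lemma}\label{LEMultrafilter}
Suppose $\omega_1\leq\cf\kappa=\kappa\leq\cardc$ and, for each $\xi<\cardc$,
the family $A_\xi\subseteq\mcP(\omega)$ has a $\kappa$-Luzin sequence. Then
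there is $q\in\omega^*$ such that every $A_\xi$ included in $q$ has a
pseudointersection in $q$.
\end{lemma}
\begin{proof}
We choose $z_\xi\subseteq\omega$ for $\xi<\cardc$ so that each
$Z_\xi=\{z_\eta:\eta<\xi\}$ has the SFIP. If $A_\xi\cup Z_\xi$ lacks the SFIP,
then set $z_\xi=\omega$. Otherwise, the finite intersections from $Z_\xi$ are
$A_\xi$-positive, and there are fewer than $\cardc$ of them. A union of fewer
than $\cardc$ sets of size less than $\kappa$ has size less than $\cardc$ (by
regularity, if $\kappa=\cardc$). So some term of the Luzin sequence for $A_\xi$
splits all these intersections; let $z_\xi$ be such a term.

Extend $\{z_\xi:\xi<\cardc\}$ to $q\in\omega^*$. If $A_\xi\subseteq q$, then
$A_\xi\cup Z_\xi$ has the SFIP, so $z_\xi$ is a pseudointersection of $A_\xi$.
\end{proof}

\begin{lemma}\label{LEMconsequences}
Suppose $\omega_1\leq\cf\kappa=\kappa\leq\cardc=\cardc^{<\kappa}$ and every
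$A\in[\mcP(\omega)]^{<\kappa}$ has a $\kappa$-Luzin sequence. Then $\omega^*$
has a $P_\kappa$-point, and
\begin{equation*}
\cardp=\opi{\omega^*}=\ow{\omega^*}=\cardss_2=\cardb
=\max_{q\in\omega^*}\ochar{q,\omega^*}=\kappa.
\end{equation*}
\end{lemma}
\begin{proof}
Lemma~\ref{LEMultrafilter}, applied to an enumeration of
$[\mcP(\omega)]^{<\kappa}$, gives a $P_\kappa$-point. By Lemma~\ref{LEMbounds}
and $\cardp\leq\cardb$, it remains to prove
$\cardss_2,\cardb\leq\kappa\leq\cardp$.

A Luzin sequence for $\emptyset$ witnesses $\cardss_2\leq\kappa$. If
$A\in[\mcP(\omega)]^{<\kappa}$ has the SFIP, then some term of its Luzin
sequence splits $\omega$ and so is a pseudointersection of $A$. Hence,
$\kappa\leq\cardp$.

Partition $\omega$ into infinite sets $R_n$ for $n<\omega$, and let
$\la x_\alpha\ra_{\alpha<\cardc}$ be a Luzin sequence for
$A=\{\omega\setminus R_n:n<\omega\}$. Each $x_\alpha\cap R_n$ is finite; set
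$g_\alpha(n)=\sup(x_\alpha\cap R_n)$. Given $f\in\omega^\omega$, the set
$\bigcup_n\{m\in R_n:m>f(n)\}$ is $A$-positive, so it is split by some
$x_\alpha$ with $\alpha<\kappa$. Then $g_\alpha(n)>f(n)$ for infinitely many
$n$. Hence, $\{g_\alpha:\alpha<\kappa\}$ is unbounded.
\end{proof}

\section{Models of $\cardp=\ow{\omega^*}=\kappa$}\label{SECmodel}

Fix an uncountable regular $\kappa$. We iterate Booth's forcing for adding a
pseudointersection~\cite{booth}, taking finite sets of names as side
conditions. A \emph{nice name} is a name of the form
$\bigcup_{m<\omega}\{\check m\}\times C_m$, where each $C_m$ is an antichain.
For a set $A$ of names and a generic filter $G$, write
$A[G]=\{\dot a_G:\dot a\in A\}$.

\begin{definition}
A \emph{small iteration} of length $\delta$ consists of posets
$\la\mbP_\alpha\ra_{\alpha\leq\delta}$ and sets
$\la A_\alpha\ra_{\alpha<\delta}$ subject to the following recursion.
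\begin{enumerate}
\item $A_\alpha$ is a set of fewer than $\kappa$ nice $\mbP_\alpha$-names.
\item $\mbP_\alpha$ is the set of finite partial functions $p$ on $\alpha$ with
values
\begin{equation*}
p(\beta)=\la s^p_\beta,F^p_\beta\ra\in 2^{<\omega}\times[A_\beta]^{<\omega}.
\end{equation*}
\item $q\leq p$ means that $\dom q\supseteq\dom p$ and, for each
$\beta\in\dom p$, we have $s^q_\beta\supseteq s^p_\beta$ and
$F^q_\beta\supseteq F^p_\beta$, and
$q\restrict\beta\forces_{\mbP_\beta}m\in\dot a$ whenever
$\dot a\in F^p_\beta$ and $m\geq\card{s^p_\beta}$ and $s^q_\beta(m)=1$.
\end{enumerate}
Set $\mbP=\mbP_\delta$. Let $\dot x_\alpha$ name the subset of $\omega$ whose
characteristic function is the union of the \emph{stems} $s^p_\alpha$ of the
conditions in the generic filter.
\end{definition}

The forcing clause in (3) matters only where an existing stem acquires a new
$1$. So one may always extend a condition by adding coordinates, enlarging side
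conditions, or appending zeros to stems. In particular, $p\leq p\restrict S$
for every $S\subseteq\delta$, and it is forced that
$\dot x_\alpha\subseteq^*\dot a$ for all $\dot a\in A_\alpha$. We do not
require $A_\alpha[G]$ to have the SFIP, so $\dot x_\alpha$ may name a finite
set.

\begin{lemma}\label{LEMamalgam}
$\mbP$ has property (K). Moreover, if $p,q\in\mbP$ and
$\dom q\subseteq S\subseteq\delta$ and $q\leq p\restrict S$, then
$r=q\cup(p\restrict(\delta\setminus S))$ extends both $p$ and $q$.
\end{lemma}
\begin{proof}
Among uncountably many conditions there are uncountably many whose domains form
a $\Delta$-system and whose stems agree on the root. Any two of these are
compatible: keep all stems and take unions of side conditions.

For the second assertion, $r\leq r\restrict S=q\leq p\restrict S$. So the
requirements for $r\leq p$ hold at the coordinates in $S$. At all other
coordinates, $r$ and $p$ agree.
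\end{proof}

The case $S=\alpha$ gives the usual fact that $\mbP_\alpha$ is a complete
suborder of $\mbP$, with $p\restrict\alpha$ a reduction of $p$. Hence, a nice
$\mbP_\alpha$-name $\dot a$ is a nice $\mbP$-name, and
\begin{equation}\label{EQrestrict}
p\forces_\mbP m\in\dot a\quad\text{implies}\quad
p\restrict\alpha\forces_{\mbP_\alpha}m\in\dot a.
\end{equation}

The next lemma is the heart of the proof. Its pattern of restricting a
condition to a small closed set, extending it there, and amalgamating is
familiar from arguments about strong properness; compare \cite{cdn}.

\begin{lemma}\label{LEMdensity}
Let $A$ be a set of fewer than $\kappa$ nice $\mbP$-names and let $\dot y$ be a
$\mbP$-name for a subset of $\omega$. Then there is $S\in[\delta]^{<\kappa}$
such that, for all $\alpha\in\delta\setminus S$ with $A_\alpha=A$,
\begin{equation*}
\forces_\mbP\text{``if $\dot y$ is $A[\dot G]$-positive, then $\dot x_\alpha$
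splits $\dot y$.''}
\end{equation*}
\end{lemma}
\begin{proof}
For $u\in\mbP$ and $F\in[A]^{<\omega}$ and $m<\omega$, choose an extension
$e(u,F,m)$ of $u$ that forces $m\in\dot y\cap\bigcap F$ if there is one;
otherwise, set $e(u,F,m)=u$. Since $\kappa$ is regular and uncountable, a set
of fewer than $\kappa$ coordinates includes the domains of fewer than $\kappa$
conditions. Closing off in $\omega$ steps, we obtain $S\in[\delta]^{<\kappa}$
such that $\dom u\subseteq S$ implies $\dom e(u,F,m)\subseteq S$ for all $F$
and $m$.

Suppose $\alpha\notin S$ and $A_\alpha=A$. Let $p$ force that $\dot y$ is
$A[\dot G]$-positive, and let $n<\omega$ and $i<2$. It suffices to find
$m\geq n$ and $r'\leq p$ such that $r'\forces m\in\dot y$ and
$s^{r'}_\alpha(m)=i$. We may assume $\alpha\in\dom p$; let
$p(\alpha)=\la s,F\ra$.

Since $p$ forces $\dot y\cap\bigcap F$ to be infinite, there is
$m\geq\max\{n,\card{s}\}$ such that some extension of $p$ forces
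$m\in\dot y\cap\bigcap F$. That extension also extends $p\restrict S$. Hence,
$q=e(p\restrict S,F,m)$ forces $m\in\dot y\cap\bigcap F$, and
$\dom q\subseteq S$. By Lemma~\ref{LEMamalgam},
\begin{equation*}
r=q\cup(p\restrict(\delta\setminus S))
\end{equation*}
extends $p$ and $q$. As $\alpha\notin S$, we still have
$r(\alpha)=\la s,F\ra$. The members of $F$ are $\mbP_\alpha$-names, so
$r\restrict\alpha$ forces $m\in\bigcap F$ by \eqref{EQrestrict}. We may
therefore extend $r$ to the desired $r'$ by padding $s$ with zeros to length
$m$ and then appending $i$.
\end{proof}

\begin{theorem}[Milovich]\label{THMmain}
Let $\kappa$ be regular and uncountable, and let
$\kappa\leq\lambda=\lambda^{<\kappa}$. Some poset with property (K) forces that
\begin{equation*}
\cardp=\opi{\omega^*}=\ow{\omega^*}=\cardss_2=\cardb=\kappa\leq\lambda=\cardc,
\end{equation*}
that $\omega^*$ has a $P_\kappa$-point, and that
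$\max_{q\in\omega^*}\ochar{q,\omega^*}=\kappa$.
\end{theorem}
\begin{proof}
We build a small iteration of length $\lambda$ in which every set of fewer than
$\kappa$ nice $\mbP$-names equals $A_\alpha$ for $\lambda$-many $\alpha$. The
bookkeeping is standard. Each $\mbP_\gamma$ with $\gamma\leq\lambda$ will be
ccc and of size at most $\lambda$, so it will have at most
$\lambda^{<\kappa}=\lambda$ sets of fewer than $\kappa$ nice names. Partition
$\lambda$ into sets $T_{\gamma,\xi}$ of size $\lambda$, for
$\gamma,\xi<\lambda$. Once $\mbP_\gamma$ is defined, list its sets of fewer
than $\kappa$ nice names as $\la B_{\gamma,\xi}\ra_{\xi<\lambda}$. For
$\alpha\in T_{\gamma,\xi}$, set $A_\alpha=B_{\gamma,\xi}$ if
$\gamma\leq\alpha$, and $A_\alpha=\emptyset$ otherwise. By the ccc, a set of
fewer than $\kappa$ nice $\mbP$-names mentions fewer than $\kappa$ coordinates.
Since $\cf\lambda\geq\kappa$ by K\"onig's theorem, it is one of the
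$B_{\gamma,\xi}$, as required.

Let $G$ be $\mbP$-generic and set $x_\alpha=(\dot x_\alpha)_G$. Cardinals and
cofinalities are preserved. In $V[G]$, every family of fewer than $\kappa$
subsets of $\omega$ is $A[G]$ for some set $A\in V$ of fewer than $\kappa$ nice
names: take a name for an enumeration of the family, and then a nice name for
each term. So there are at most $\lambda$ such families. The $\lambda$-many
$x_\alpha$ with $A_\alpha=\emptyset$ are distinct, because their stems can be
extended freely. Hence, $\cardc=\cardc^{<\kappa}=\lambda$. For each $A$ as
above, Lemma~\ref{LEMdensity} says that the $x_\alpha$ with $A_\alpha=A$ form a
$\kappa$-Luzin sequence for $A[G]$. Now apply Lemma~\ref{LEMconsequences}.
\end{proof}

\section{Models of $\cardb=\cards<\ow{\omega^*}$}\label{SEClength}

Lemma~\ref{LEMdensity} puts no restriction on the length of the iteration, so
we may give the length small cofinality. Case (1) of the following theorem,
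with $\theta=\omega_1$, includes \cite[Theorem 4.13]{milovich}. The pigeonhole
argument at the end is adapted from the proof given there, which also used
Bell's theorem and the preservation of Martin's axiom for $\sigma$-centered
posets by a Cohen real.

\begin{theorem}\label{THMlength}
Let $\theta<\kappa$ be regular and uncountable, and let $\lambda\geq\kappa$ be
a cardinal such that either
\begin{enumerate}
\item $\lambda^{<\kappa}=\lambda$, or
\item $\cf\lambda=\theta$ and $\nu^{<\kappa}\leq\lambda$ for all cardinals
$\nu<\lambda$.
\end{enumerate}
Then some poset with property (K) forces $\cardc=\lambda$ and
\begin{equation*}
\cardp=\opi{\omega^*}=\cardb=\cards=\theta
<\kappa=\ochar{\omega^*}=\ow{\omega^*}=\cardss_2.
\end{equation*}
\end{theorem}
\begin{proof}
Let $\delta$ be the ordinal product $\lambda\theta$ in case (1), and $\lambda$
in case (2). Then $\card{\delta}=\lambda$ and $\cf\delta=\theta$, and
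$(\card{\gamma}+\kappa)^{<\kappa}\leq\lambda$ for all $\gamma<\delta$.
Partition $\delta$ into sets $T_{\gamma,\xi}$, for $\gamma<\delta$ and
$\xi<\lambda$, each having $\lambda$ elements above every ordinal below
$\delta$. Define a small iteration of length $\delta$ by the bookkeeping of
Theorem~\ref{THMmain}. Call a set in $V$ \emph{bounded} if it consists of fewer
than $\kappa$ nice $\mbP_\gamma$-names for a single $\gamma<\delta$. The
bounded sets are exactly the $A_\alpha$, and each occurs $\lambda$ times. Every
set in $V$ of fewer than $\theta$ nice $\mbP$-names is bounded.

Work in a generic extension $V[G]$. As before, $\cardc=\lambda$, and $A[G]$ has
a $\kappa$-Luzin sequence whenever $A$ is bounded. Hence,
$\cardss_2\leq\kappa$ and $\theta\leq\cardp$.

If $A_\alpha=\emptyset$, then $x_\alpha$ is a Cohen real over
$V[G\cap\mbP_\alpha]$. Take $\theta$-many such $\alpha$, cofinal in $\delta$.
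Every real belongs to one of the corresponding models, so these $x_\alpha$ form
a splitting family, and their increasing enumerations form an unbounded family.
Thus, $\cardp=\cardb=\cards=\theta$. Balcar, Pelant, and Simon~\cite{bps}
showed that $\omega^*$ has a $\pi$-base that is a tree of height
$\cardh\leq\cardb$ under reverse inclusion. This $\pi$-base is \oplike{\theta},
so $\opi{\omega^*}=\theta$ by Lemma~\ref{LEMbounds}.

Apply Lemma~\ref{LEMultrafilter} to the families $A_\alpha[G]$ to obtain
$q\in\omega^*$. By Lemma~\ref{LEMbounds}, it remains to show
$\ochar{q,\omega^*}\geq\kappa$. Let $\mcB$ be a local base at $q$ and let
$\omega\leq\mu<\kappa$. Fewer than $\kappa$ members of $q$ cannot generate $q$,
for some term of a Luzin sequence for $\emptyset$ splits them all. So we may
choose distinct $U_\xi\in\mcB$ for $\xi<\kappa$, and $a_\xi\in q$ with
$a_\xi^*\subseteq U_\xi$. Take a sequence
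$\la\dot a_\xi\ra_{\xi<\kappa}\in V$ of nice names for the $a_\xi$. Since
$\cf\delta<\cf\kappa$, there is $\gamma<\delta$ such that $\dot a_\xi$ is a
$\mbP_\gamma$-name for $\kappa$-many $\xi$. In $V$, choose a set $I$ of
$\mu$-many such $\xi$. Then $\{\dot a_\xi:\xi\in I\}$ is bounded, so
$\{a_\xi:\xi\in I\}$ has a pseudointersection $z\in q$. A member of $\mcB$
included in $z^*$ is included in $U_\xi$ for all $\xi\in I$. Hence, $\mcB$ is
not \oplike{\mu}.
\end{proof}

Case (2) answers Questions 6 and 9 of \cite{milovich} affirmatively.

\begin{corollary}
It is consistent that $\cf\cardc<\ochar{\omega^*}=\ow{\omega^*}<\cardc$.
\end{corollary}
\begin{proof}
Assume GCH and apply Theorem~\ref{THMlength} with $\theta=\omega_1$,
$\kappa=\omega_2$, and $\lambda=\aleph_{\omega_1}$.
\end{proof}

\section{Questions}

Our construction of a $P_\kappa$-point uses Luzin sequences for all small
families, whereas $\cardss_2\leq\kappa$ only asserts that the empty family has
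one.

\begin{question}
If $\omega_1<\cardp=\cardss_2=\kappa<\cardc$, must $\omega^*$ have a
$P_\kappa$-point?
\end{question}

\end{document}
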